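\documentclass[a4paper]{amsart}

\usepackage{amssymb,stmaryrd}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{lma}{Lemma}[section]
\newtheorem{thm}[lma]{Theorem}
\newtheorem*{thm*}{Theorem}

\theoremstyle{definition}
\newtheorem{pgr}[lma]{}
\newtheorem{dfn}[lma]{Definition}
\newtheorem{rmk}[lma]{Remark}
\newtheorem{exa}[lma]{Example}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NNbar}{\overline{\mathbb{N}}}
\newcommand{\PPbar}{\overline{\mathbb{P}}}
\newcommand{\axiomO}[1]{(O#1)}
\newcommand{\ihom}[1]{\llbracket #1 \rrbracket}
\newcommand{\CatCu}{\mathrm{Cu}}
\newcommand{\CuSgp}{$\CatCu$-sem\-i\-group}
\newcommand{\CuSrg}{$\CatCu$-sem\-i\-ring}
\newcommand{\CuMor}{$\CatCu$-morphism}
\newcommand{\CuBimor}{$\CatCu$-bi\-mor\-phism}
\newcommand{\id}{\mathrm{id}}
\newcommand{\counit}{\mathrm{e}}
\newcommand{\andSep}{\quad\text{and}\quad}

\begin{document}

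\title{Solid Cu-semirings and their bivariant Cuntz semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Antoine, Perera and Thiel characterized solid $\CatCu$-semirings $R$, under mild conditions, in terms of the bivariant Cuntz semigroup $\ihom{R,R}$.
We give a short proof of their result, based on a two-sided estimate in $\ihom{R,R}$.
A geometric series takes the place of the classification of solid $\CatCu$-semirings, and the axiom (O6) is not needed.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The Cuntz semigroup, which goes back to \cite{Cun78}, records how the positive elements of a $C^*$-algebra compare with one another.
Its basic properties were axiomatized by Coward, Elliott and Ivanescu \cite{CEI08} in the form of a category $\CatCu$.
Antoine, Perera and Thiel equipped this category with a tensor product in \cite{APT18}, and with an internal-hom $\ihom{S,T}$ in \cite{APT-I}.

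A \CuSrg{} $R$ is called \emph{solid} if its multiplication $\mu\colon R\otimes R\to R$ is an isomorphism.
This is a semigroup counterpart of strong self-absorption, named after the solid rings of Bousfield and Kan \cite{BK72}.
In \cite{APT-II}, solidity is compared with properties of the evaluation map, the left regular representation, and evaluation at the unit:
\[
\counit\colon\ihom{R,R}\otimes R\to R,\qquad
\pi\colon R\to\ihom{R,R},\qquad
\varepsilon\colon\ihom{R,R}\to R;
\]
see Paragraph~\ref{pgr:maps}.
The purpose of this note is to prove the following result directly.

\begin{thm*}
For a \CuSrg{} $R$, not assumed to be commutative, let \textup{(1)--(5)} be the conditions that the respective map below is an isomorphism:
\[
(1)\ \mu,\qquad (2)\ \counit,\qquad (3)\ \pi\otimes\id_R,\qquad (4)\ \pi,\qquad (5)\ \varepsilon.
\]
\begin{itemize}
\item[(a)]
Condition \textup{(2)} is equivalent to the conjunction of \textup{(1)} and \textup{(3)}.
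Conditions \textup{(4)} and \textup{(5)} are equivalent, and they imply \textup{(3)}.
\item[(b)]
If $R$ is solid, then \textup{(4)} holds if and only if the unit of $R$ is compact.
\item[(c)]
If the unit of $R$ is compact, or if $R$ satisfies \textup{\axiomO{5}}, then \textup{(1)} and \textup{(2)} are equivalent.
\item[(d)]
For $\PPbar=[0,\infty]$, conditions \textup{(1)--(3)} hold and \textup{(4)} fails.
For the Cuntz semigroup $M_1$ of a $\mathrm{II}_1$-factor, \textup{(3)} and \textup{(4)} hold, while \textup{(1)} and \textup{(2)} fail.
\end{itemize}
\end{thm*}

Parts (a) and (d) make up \cite[Theorem~5.23]{APT-II}.
The `if' direction of (b), and part (c) with \axiomO{6} assumed alongside \axiomO{5}, are in \cite[Remarks~5.25 and~5.30]{APT-II}.

The proof in \cite{APT-II} has three stages.
Part (a) is derived from path formulas for the unit and counit of the adjunction, a shuffle argument in $R\otimes R\otimes R$, and a solidity criterion from \cite{APT18}.
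Compact units are treated through semimodules over solid \CuSrg{s}.
Noncompact units are treated by invoking the classification of solid \CuSrg{s} \cite[Theorem~8.3.13]{APT18}, which is by far the deepest input.

Here we quote only the universal properties of $\otimes$ and of the internal-hom, which are already needed to state the theorem.
Part (a) is formal: we keep the identities \eqref{eq:basic} from \cite{APT-II}, and add the remark that $\mu$ is surjective.
The other two stages both follow from the estimate
\[
\pi(\varepsilon(x))\leq x\leq\pi(\varepsilon(x)r)
\qquad\text{for } x\in\ihom{R,R} \text{ and } 1\ll r,
\]
valid for solid $R$; see Lemma~\ref{lma:estimate}.
If the unit is compact, we take $r=1$.
Otherwise, a geometric series provides elements $r$ that are close enough to $1$; see Lemma~\ref{lma:series}.
We need no functionals, no semimodules, and no path formula for $\pi$.

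The lemmas are proved in Section~\ref{sec:endo}.
In Section~\ref{sec:char} we deduce (a)--(c), see Theorem~\ref{thm:main}, and we verify (d), see Examples~\ref{exa:P} and~\ref{exa:M1}.
This includes the assertions about $M_1$, which are stated without proof in \cite{APT-II}.

\section{Preliminaries}
\label{sec:prelims}

In a partially ordered set, $a\ll b$ means that every increasing sequence with supremum at least $b$ has a term that is at least $a$.
Elements with $a\ll a$ are called \emph{compact}.

\begin{dfn}[{\cite{CEI08}, \cite{APT18}}]
A \emph{\CuSgp} is a partially ordered commutative monoid with least element $0$ such that:
\axiomO{1}~increasing sequences have suprema;
\axiomO{2}~each element is the supremum of a $\ll$-increasing sequence;
\axiomO{3}~addition preserves $\ll$ jointly; and
\axiomO{4}~addition preserves suprema of increasing sequences.

A \emph{generalized \CuMor} is an order-preserving monoid map that preserves suprema of increasing sequences.
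It is a \emph{\CuMor} if it preserves $\ll$ as well.
A \emph{generalized \CuBimor} is a map $\beta\colon S\times T\to P$ that is a generalized \CuMor{} in each variable.
It is a \emph{\CuBimor} if, in addition, $a'\ll a$ and $b'\ll b$ imply $\beta(a',b')\ll\beta(a,b)$.
\end{dfn}

By \axiomO{2}, any relation $a\ll b$ can be interpolated to $a\ll c\ll b$.
Since $\ll$ is defined in terms of the order, mutually inverse generalized \CuMor{s} are isomorphisms in $\CatCu$.
We write $\infty a$ for $\sup_n na$.

The axiom \axiomO{5} of almost algebraic order will be used only in the following weak form:
\begin{equation}
\label{eq:O5}
\text{if } a'\ll a\leq b, \text{ then } a'+c\leq b\leq a+c \text{ for some } c.
\end{equation}

\begin{thm}[{\cite[Theorem~6.3.3]{APT18}}]
\label{thm:tensor}
For \CuSgp{s} $S$ and $T$, there are a \CuSgp{} $S\otimes T$ and a \CuBimor{} $(a,b)\mapsto a\otimes b$ with the following property.
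Every generalized \CuBimor{} $\beta\colon S\times T\to P$ is of the form $\beta(a,b)=\tilde\beta(a\otimes b)$ for a unique generalized \CuMor{} $\tilde\beta\colon S\otimes T\to P$, and $\tilde\beta$ is a \CuMor{} if $\beta$ is a \CuBimor.
\end{thm}

In particular, generalized \CuMor{s} can be tensored, and a generalized \CuMor{} on $S\otimes T$ is determined by its values on simple tensors.

For generalized \CuMor{s} $f,g\colon T\to P$, write $f\prec g$ if $a'\ll a$ implies $f(a')\ll g(a)$.
This implies that $f\leq g$ pointwise, and $f\leq g\prec h$ implies $f\prec h$.
A \emph{path} is a family $(f_\lambda)_\lambda$ of such maps, indexed by $\QQ\cap(0,1)$, with $f_\lambda\prec f_\kappa$ for $\lambda<\kappa$.
Paths are added pointwise, and they are preordered by declaring $(f_\lambda)_\lambda$ to be below $(g_\kappa)_\kappa$ if for each $\lambda$ there is $\kappa$ with $f_\lambda\prec g_\kappa$.
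Antisymmetrization yields the ordered monoid $\ihom{T,P}$.
If $x$ is the class of $(f_\lambda)_\lambda$ and $a\in T$, we put
\[
x(a):=\sup_\lambda f_\lambda(a).
\]

\begin{thm}[{\cite[Theorems~3.15 and~5.9]{APT-I}}]
\label{thm:hom}
For \CuSgp{s} $S$, $T$ and $P$, the monoid $\ihom{T,P}$ is a \CuSgp, and the formula $\beta(s,a)=\alpha(s)(a)$ gives a bijection between \CuMor{s} $\alpha\colon S\to\ihom{T,P}$ and \CuBimor{s} $\beta\colon S\times T\to P$.
\end{thm}

\begin{pgr}
\label{pgr:maps}
Let $R$ be a \emph{\CuSrg}, that is, a \CuSgp{} with an associative product that is a \CuBimor{} and has a unit $1$.
Under Theorems~\ref{thm:tensor} and~\ref{thm:hom}, the product corresponds to \CuMor{s} $\mu\colon R\otimes R\to R$ and $\pi\colon R\to\ihom{R,R}$.
The identity map of $\ihom{R,R}$ corresponds to the \CuBimor{} $(x,a)\mapsto x(a)$, and hence to a \CuMor{} $\counit\colon\ihom{R,R}\otimes R\to R$.
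Fixing $a=1$ gives a generalized \CuMor{} $\varepsilon\colon\ihom{R,R}\to R$.
Thus, by definition,
\[
\mu(a\otimes b)=ab,\qquad \pi(a)(b)=ab,\qquad \counit(x\otimes a)=x(a),\qquad \varepsilon(x)=x(1).
\]
From these formulas we read off that
\begin{equation}
\label{eq:basic}
\varepsilon\circ\pi=\id_R \andSep \counit\circ(\pi\otimes\id_R)=\mu.
\end{equation}
\end{pgr}

\section{Endomorphisms of solid \texorpdfstring{$\CatCu$}{Cu}-semirings}
\label{sec:endo}

Let us call a \CuSrg{} $R$ \emph{rigid} if every generalized \CuMor{} $f\colon R\to R$ satisfies $f(a)=f(1)a$ for all $a\in R$.
This is the analogue of being an $E$-ring; see \cite{BS77}.
The facts in the first lemma are essentially known (see \cite[Proposition~7.1.6 and Chapter~8]{APT18} and \cite[Lemma~5.20]{APT-II}), and the first two are proved as for rings.

\begin{lma}
\label{lma:rigid}
Let $R$ be a solid \CuSrg.
Then $R$ is rigid and commutative, and $1\leq\infty d$ for every nonzero $d\in R$.
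\end{lma}
\begin{proof}
As $\mu$ is injective, $a\otimes 1=1\otimes a$.
Applying $\mu\circ(f\otimes\id_R)$ gives $f(a)=f(1)a$ for every generalized \CuMor{} $f\colon R\to R$.
For $f(a):=ab$, this reads $ab=ba$.

Given $d$, define a generalized \CuMor{} by $f(a):=0$ if $a\leq\infty d$, and $f(a):=\infty 1$ otherwise.
If $1\nleq\infty d$, then $d\leq f(1)d=f(d)=0$.
\end{proof}

The next lemma is the only place where paths are used.

\begin{lma}
\label{lma:estimate}
Let $R$ be a rigid \CuSrg, let $x\in\ihom{R,R}$, and let $r\in R$ satisfy $1\ll r$.
Then
\[
\pi(\varepsilon(x))\leq x\leq\pi(\varepsilon(x)r).
\]
In particular, if $1$ is compact, then $\pi$ and $\varepsilon$ are mutually inverse.
\end{lma}
\begin{proof}
We first note that, for $y,z\in\ihom{R,R}$,
\begin{equation}
\label{eq:compare}
\varepsilon(y)\ll\varepsilon(z)\quad\text{implies}\quad y\leq z.
\end{equation}
Indeed, let $(f_\lambda)_\lambda$ and $(g_\kappa)_\kappa$ represent $y$ and $z$.
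Since $y(1)\ll\sup_\kappa g_\kappa(1)$, there is $\kappa$ with $f_\lambda(1)\leq g_\kappa(1)$ for all $\lambda$.
By rigidity, $f_\lambda\leq g_\kappa\prec g_{\kappa'}$ for any $\kappa'>\kappa$.
Hence $y\leq z$.

If $b\ll\varepsilon(x)$, then $\pi(b)\leq x$ by \eqref{eq:compare}, because $\varepsilon(\pi(b))=b$.
If $y\ll x$, then
\[
\varepsilon(y)=y(1)\ll x(r)=\varepsilon(x)r=\varepsilon\big(\pi(\varepsilon(x)r)\big),
\]
where we applied rigidity to $a\mapsto x(a)$.
Thus $y\leq\pi(\varepsilon(x)r)$ by \eqref{eq:compare}.
Both inequalities now follow by passing to suprema over $b$ and $y$.
For the last assertion, take $r=1$ and use \eqref{eq:basic}.
\end{proof}

To find $r$ close to $1$, we invert elements approximately by means of the Neumann series $u^{-1}=\sum_k(1-u)^k$, with \axiomO{5} supplying a substitute for $1-u$.
Iterating a decomposition of the unit on its remainder is a familiar device in the study of strong self-absorption; compare \cite{Win11} and \cite[Chapter~8]{APT18}.

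\begin{lma}
\label{lma:series}
Let $R$ be a solid \CuSrg{} satisfying \textup{\axiomO{5}}, and let $u\ll 1$.
Then there is $r\in R$ with $1\ll r$ and $ru\leq 1$.
\end{lma}
\begin{proof}
If $1$ is compact, take $r=1$.
Assume that it is not.
We claim that for every $u\ll 1$ there are $r,v\in R$ with
\begin{equation}
\label{eq:inverse}
ur\leq 1\leq vr \andSep v\ll 1.
\end{equation}

Choose $u\ll u_1\ll u_2\ll u_3\ll 1$.
By \eqref{eq:O5}, there are $c$ and $d$ with
\[
u+c\leq 1\leq u_1+c \andSep u_2+d\leq 1\leq u_3+d.
\]
Since $1$ is not compact, $d\neq 0$.
Pick a nonzero $d'\ll d$ and set $v:=u_1+d'$, so that $v\ll u_2+d\leq 1$.
Set $r_n:=1+c+\dots+c^{n-1}$ and $r:=\sup_n r_n$.
We have $uc^n+c^{n+1}\leq c^n\leq u_1c^n+c^{n+1}$, and so by induction
\[
ur_n+c^n\leq 1\leq u_1r_n+c^n\qquad\text{for all } n\geq 1.
\]
In particular, $ur\leq 1$.
Given $w\ll 1$, Lemma~\ref{lma:rigid} provides $n\geq1$ with $w\leq nd'$.
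Since $c\leq 1$, we have $nc^n\leq r$, and therefore
\[
w\leq wu_1r_n+wc^n\leq u_1r+d'(nc^n)\leq vr.
\]
Taking the supremum over $w$ gives $1\leq vr$, which proves the claim.

It remains to show that $1\ll r$.
Apply the claim again, with $v$ in place of $u$, to obtain $s$ and $v'\ll 1$ with $vs\leq 1\leq v's$.
Since $v'\ll 1\leq vr$, there is $r'\ll r$ with $v'\leq vr'$.
As $R$ is commutative,
\[
1\leq v's\leq (vs)r'\leq r'\ll r. \qedhere
\]
\end{proof}

\section{Characterization of solid \texorpdfstring{$\CatCu$}{Cu}-semirings}
\label{sec:char}

As in the introduction, (1)--(5) are the conditions that $\mu$, $\counit$, $\pi\otimes\id_R$, $\pi$ and $\varepsilon$, respectively, are isomorphisms.

\begin{thm}
\label{thm:main}
Let $R$ be a \CuSrg.
\begin{itemize}
\item[(a)]
Condition \textup{(2)} holds if and only if both \textup{(1)} and \textup{(3)} hold.
Further, we have $(5)\Leftrightarrow(4)\Rightarrow(3)$.
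\item[(b)]
If $R$ is solid, then \textup{(4)} holds if and only if $1$ is compact.
\item[(c)]
If $1$ is compact, or if $R$ satisfies \textup{\axiomO{5}}, then $(1)\Leftrightarrow(2)$.
\end{itemize}
\end{thm}
\begin{proof}
Set $j:=\pi\otimes\id_R$ and $q:=\varepsilon\otimes\id_R$.
By \eqref{eq:basic}, we have $q\circ j=\id$ and $\counit\circ j=\mu$.

(a)
Since $\varepsilon\circ\pi=\id_R$, conditions (4) and (5) are equivalent, and they imply (3) by functoriality.
Since $\counit\circ j=\mu$, any two of (1), (2) and (3) imply the third.
Now assume (2).
The map $\mu$ is surjective, because $\mu(1\otimes a)=a$, and hence so is $j=\counit^{-1}\circ\mu$.
The left inverse $q$ of $j$ is then a two-sided inverse.
This gives (3), and therefore also (1).

(b)
If $1$ is compact, then (4) holds by Lemmas~\ref{lma:rigid} and~\ref{lma:estimate}.
For the converse, let $\NNbar=\{0,1,\dots,\infty\}$ and apply Theorem~\ref{thm:hom} to the \CuBimor{} $\NNbar\times R\to R$, $(n,a)\mapsto na$.
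The image of $1\in\NNbar$ is a compact element $\iota\in\ihom{R,R}$ with $\varepsilon(\iota)=1$.
If (4) holds, then $\varepsilon$ is an isomorphism, and so $1$ is compact.

(c)
By (a), it suffices to prove (3) for solid $R$.
If $1$ is compact, this follows from (b).
So assume \axiomO{5}.
Let $x\in\ihom{R,R}$ and $a\in R$, and set $b:=\varepsilon(x)$.
Given $u\ll 1$, choose $r$ as in Lemma~\ref{lma:series}.
Since $\mu$ is injective, we have $br\otimes ua=b\otimes rua\leq b\otimes a$.
Using Lemma~\ref{lma:estimate} at the first and last step, we get
\[
x\otimes ua
\leq\pi(br)\otimes ua
= j(br\otimes ua)
\leq j(b\otimes a)
=\pi(b)\otimes a
\leq x\otimes a.
\]
Taking the supremum over $u$ yields $x\otimes a=j(b\otimes a)=j(q(x\otimes a))$.
Thus $j\circ q=\id$, and (3) follows.
\end{proof}

We turn to part (d).
Throughout, $0\cdot\infty=0$.

\begin{exa}
\label{exa:P}
For $\PPbar=[0,\infty]$, with its usual order and operations, conditions (1)--(3) hold and (4) fails.
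\end{exa}
\begin{proof}
For $b\in\PPbar$ and positive integers $m,n$, biadditivity gives
\[
\tfrac{m}{n}\otimes b=m\otimes\tfrac{b}{n}=1\otimes\tfrac{m}{n}b.
\]
Passing to suprema, $a\otimes b=1\otimes ab$ for all $a,b\in\PPbar$.
Hence $c\mapsto 1\otimes c$ is inverse to $\mu$, and $\PPbar$ is solid.
The order of $\PPbar$ is algebraic, so \eqref{eq:O5} holds, and the unit is not compact.
Now apply Theorem~\ref{thm:main}.
\end{proof}

\begin{pgr}
\label{pgr:MG}
Let $G$ be an abelian group with a homomorphism $\rho\colon G\to\RR$.
Let $M(G)$ be the disjoint union of the monoid $\{0\}\cup\{g\in G:\rho(g)>0\}$ and of elements $s_t$, for $t\in(0,\infty]$, which we call \emph{soft}.
We put $s_0:=0$ and $\rho(s_t):=t$, and we call $\rho(x)$ the \emph{value} of $x$.
Extend the addition by $x+s_t:=s_{\rho(x)+t}$ for $t>0$.
Set $x\leq y$ if $x=y$, or $\rho(x)<\rho(y)$, or $x=s_{\rho(y)}$.

If the values of an increasing sequence stabilize, then so does the sequence.
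If they do not, and their supremum is $t$, then the sequence has supremum $s_t$.
Consequently, the compact elements are exactly those that are not soft, and for $t>0$ we have $x\ll s_t$ if and only if $\rho(x)<t$.
A sum is compact if and only if all its summands are.
Axioms \axiomO{1}--\axiomO{4} follow from this description.
Semigroups of this shape also occur in \cite[Chapter~8]{APT18}.

The \CuSrg{} $M_1$ is $M(\RR)$, with $\rho=\id_\RR$.
Its compact elements are multiplied as real numbers, and $xy=s_{\rho(x)\rho(y)}$ if $x$ or $y$ is soft.
\end{pgr}

\begin{exa}
\label{exa:M1}
For $M_1$, conditions (3) and (4) hold, while (1) and (2) fail.
\end{exa}
\begin{proof}
The unit is compact.
By Lemma~\ref{lma:estimate} and Theorem~\ref{thm:main}(a), it is enough to show that $M_1$ is rigid but not solid.

Let $f\colon M_1\to M_1$ be a generalized \CuMor, and set $k:=\rho(f(1))$.
Since $f$ preserves $0$ and suprema, we need only check that $f(x)=f(1)x$ when $0<\rho(x)<\infty$.
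Whenever positive integers satisfy $m/n<\rho(x)<m'/n$, we have $mf(1)\leq nf(x)\leq m'f(1)$.
Hence $f(x)$ has value $k\rho(x)$, as does $f(1)x$.
If $k\in\{0,\infty\}$, there is only one element of this value.
Otherwise, we must show that the two elements are both soft or both compact.
If $x$ is soft, it is the supremum of a sequence with strictly increasing values.
The same is then true of $f(x)$, which is therefore soft.
If $x$ is compact, then each of $x$ and $1$ is a summand of a multiple of the other, so $f(x)$ is compact exactly when $f(1)$ is.
Thus $M_1$ is rigid.

Next, choose a $\QQ$-linear map $h\colon\RR\to\RR$ with $h(1)=0$ and $h(\sqrt2)=1$, and form $M(\RR^2)$ with $\rho$ the first coordinate.
Define $\beta\colon M_1\times M_1\to M(\RR^2)$ by
\[
\beta(x,y):=
\begin{cases}
(xy,\,xh(y)), & \text{if $x$ and $y$ are compact,}\\
s_{\rho(x)\rho(y)}, & \text{otherwise.}
\end{cases}
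\]
Fix one variable, say of value $k$.
If it is zero or soft, the resulting map is $z\mapsto s_{k\rho(z)}$.
If it is nonzero and compact, the resulting map multiplies values by $k\in(0,\infty)$, preserves softness and compactness, and is additive on compact elements.
In both cases it is a generalized \CuMor{}, by Paragraph~\ref{pgr:MG}.
Hence $\beta$ factors through $M_1\otimes M_1$.
Since $\beta(\sqrt2,1)\neq\beta(1,\sqrt2)$, we have $\sqrt2\otimes 1\neq 1\otimes\sqrt2$, and so $\mu$ is not injective.
\end{proof}

\begin{rmk}
The composition product on $\ihom{R,R}$ is the \CuBimor{} determined, through Theorems~\ref{thm:tensor} and~\ref{thm:hom}, by $(y\circ x)(c)=y(x(c))$.
The \CuMor{s} $a\otimes b\mapsto\pi(ab)$ and $a\otimes b\mapsto\pi(a)\circ\pi(b)$ both give $abc$ when evaluated at $c$, so they coincide by the same two theorems.
Thus $\pi$ is multiplicative, as was shown with paths in \cite[Theorem~5.12]{APT-II}, and the isomorphism in (4) is one of \CuSrg{s}.
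\end{rmk}

\begin{rmk}
In \cite[Question~5.24]{APT-II} it is asked whether (1) implies (2) with no further hypothesis.
We do not settle this.
The proof of Theorem~\ref{thm:main}(c) shows that it would suffice to obtain the conclusion of Lemma~\ref{lma:series} without \axiomO{5}.
\end{rmk}

\end{document}
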